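\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\state}[1]{\varphi\left[#1\right]}
\renewcommand{\phi}{\varphi}
\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\br}{\medskip\noindent}

\title[Free and Boolean Meixner states]{A short proof of the characterization of free and Boolean Meixner states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anshelevich proved that the free and Boolean Meixner classes in several non-commuting variables coincide. He characterized them by a quadratic differential equation for either cumulant generating function, by a recursion, and by an operator model. We give a short self-contained proof of the whole statement, for states which need not be faithful. Every condition is read off from one matrix of power series, the second moments of the state tilted by the generating function of its Sheffer polynomials. The only tool is a division lemma for non-commutative power series. The same lemma gives a direct proof of his multivariate Stieltjes continued fraction expansion.
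\end{abstract}

\maketitle

\section{Introduction}

\br
In 1934, Josef Meixner \cite{Meixner} found all the orthogonal polynomials whose generating function has the form
\[
\sum_{n=0}^\infty \frac{1}{n!} P_n(x) z^n = \exp\bigl( x u(z) - \ell(u(z)) \bigr),
\]
where $\ell$ is the cumulant generating function of the measure of orthogonality. His question has two counterparts for a state $\phi$ on polynomials in non-commuting variables $\mb{x} = (x_1, \ldots, x_d)$. Let $R$ and $\eta$ be the free and Boolean cumulant generating functions of $\phi$. The free and Boolean \emph{Sheffer} polynomials are generated, respectively, by
\[
\bigl( 1 - \mb{x} \cdot \mb{U}(\mb{z}) + R(\mb{U}(\mb{z})) \bigr)^{-1}
\quad \text{and} \quad
\bigl( 1 - \mb{x} \cdot \mb{V}(\mb{z}) \bigr)^{-1} \bigl( 1 - \eta(\mb{V}(\mb{z})) \bigr).
\]
The state is free, respectively Boolean, \emph{Meixner} if some such family is orthogonal.

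\br
The central result of \cite{AnsBoolean} (Propositions 5--7; we use the numbering of the arXiv version) is that these two classes of states are the same. Moreover, the equations
\[
D_i D_j R = \delta_{ij} + \sum_k B_{ij}^k D_k R + C_{ij} \, D_i R \, D_j R
\]
characterize the class, and so do the same equations for $\eta$ with $1 + C_{ij}$ in place of $C_{ij}$, a three-term recursion, and a Fock space representation.

\br
The equality of the two Sheffer classes comes from a brief substitution, which we keep. The work lies in the characterizations. In \cite{AnsBoolean} the Boolean ones are deduced from the free ones, which are quoted from \cite[Theorem 3]{AnsFree-Meixner}. That theorem uses results of \cite{AnsAppell,AnsMulti-Sheffer}, the Favard theorem for non-faithful states from \cite{AnsMonic}, and an operator formula for free cumulants, proved by a bijection between words in Fock space operators and nested non-crossing partitions. For faithful states there is an earlier proof \cite{AnsMulti-Sheffer}, in which lowering operators are applied to a general three-term recursion in every degree. Later, a quick passage between the equations for $R$ and for $\eta$ was given in \cite[Section 3]{AnsEvolution}, with their connection to orthogonality taken from the preceding papers. In \cite{Ans-Mashburn}, equations of this type are derived from a more general operator model, again using partitions.

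\br
In this paper we prove all the equivalences directly. Write $H$ for the generating function of a Sheffer family, and consider the first two moments of the tilted functional $\state{\,\cdot\, H}$,
\[
m_i = \state{x_i H}, \qquad Q_{ij} = \state{x_j x_i H}.
\]
Up to a change of variables, $D_i D_j \eta$ is the second moment $Q_{ij}$, while $D_i D_j R$ is the covariance $Q_{ij} - m_i m_j$. For an orthogonal family, it is immediate that $m_i = z_i$ and that $Q_{ij}$ is a quadratic polynomial. This gives both differential equations. In the other direction, every Sheffer family with $m_i = z_i$, orthogonal or not, satisfies
\[
x_i H = z_i + \sum_j Q_{ij} \, D_j H,
\]
and for these quadratic $Q_{ij}$ this identity is the three-term recursion. The argument needs no partitions, no lowering operators, and no structure theory of orthogonal polynomials. We never divide by a norm, so non-faithful states require no separate treatment.

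\br
The model for this approach is the one-variable theory of Cauchy--Stieltjes kernel families and their variance functions, due to Bryc \cite{Bryc} and related to orthogonality by Fakhfakh \cite{Fakhfakh}. The closest argument is that of Bryc, Fakhfakh, and M{\l}otkowski \cite[Section 3]{BFM}. For $d = 1$ and compactly supported measures, they obtain the identity above, and they bound the degree of the variance function by integrating against $P_2$. Another short one-variable proof is in \cite{Boz-Demni}. Our contribution is to carry the variance function argument over to non-commuting variables. There the explicit rational formulas are replaced by a division lemma (Lemma~\ref{Lemma:Division}), a case of which is implicit in \cite{AnsMulti-Sheffer}.

\br
The same lemma proves the matricial continued fraction expansion \cite[Theorem 12]{AnsBoolean}. The original proof invokes Flajolet's theorem \cite{Flajolet} and matches weighted Motzkin paths with products of operators. A related operator-valued expansion is derived from a combinatorial moment formula in \cite{Ans-Williams}. We instead obtain the tails of the fraction as ratios of consecutive coefficients of the resolvent. For scalar fractions, taking such ratios is the method of Euler and Gauss, see \cite{Sokal}.

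\br
Section~\ref{Section:Preliminaries} contains the notation and two elementary lemmas. Section~\ref{Section:Sheffer} computes the tilted moments of an arbitrary Sheffer family, and Section~\ref{Section:Meixner} proves the main theorem. The continued fraction is treated in the appendix.

\section{Preliminaries}
\label{Section:Preliminaries}

\subsection{Operations on power series}

A multi-index $\vec{u} = (u(1), \ldots, u(k))$ is a word of length $\abs{\vec{u}} = k \geq 0$ in the letters $1, \ldots, d$. For non-commuting indeterminates $\mb{z} = (z_1, \ldots, z_d)$, we write $z_{\vec{u}} = z_{u(1)} \cdots z_{u(k)}$. Power series in $\mb{z}$ are formal. Their coefficients lie in $\mf{C}$ (\emph{scalar} series) or in $\mf{C}\langle \mb{x} \rangle = \mf{C}\langle x_1, \ldots, x_d \rangle$, and each $x_i$ commutes with each $z_j$. We put $\mb{a} \cdot \mb{b} = \sum_i a_i b_i$. A square matrix of series with constant term $I$ is invertible, by the geometric series.

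\br
The left derivatives $D_i F$ of a series $F$ are defined by
\begin{equation}
\label{Taylor}
F = F(0) + \sum_i z_i \, D_i F.
\end{equation}
A \emph{change of variables} is a $d$-tuple $\mb{V}$ of scalar series $V_i = z_i + \textsl{higher-order terms}$. Such tuples form a group under composition, with inverses denoted by $\mb{V}^{\langle -1 \rangle}$, and the substitution $F \mapsto F(\mb{V})$ is an algebra automorphism.

\begin{Lemma}[Division]
\label{Lemma:Division}
Fix $k \geq 0$ and scalar series $h_{\vec{u}} = z_{\vec{u}} + \textsl{higher-order terms}$, for $\abs{\vec{u}} = k$. Every series with no terms of degree less than $k$ can be written in exactly one way as $\sum_{\abs{\vec{u}} = k} h_{\vec{u}} f_{\vec{u}}$, and in exactly one way as $\sum_{\abs{\vec{u}} = k} f'_{\vec{u}} h_{\vec{u}}$, with $f_{\vec{u}}, f'_{\vec{u}}$ power series. In particular, for a change of variables $\mb{V}$,
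\[
\sum_i V_i f_i = \sum_i V_i g_i \quad \Longrightarrow \quad f_i = g_i \text{ for all } i.
\]
\end{Lemma}

\begin{proof}
For $h_{\vec{u}} = z_{\vec{u}}$, sort the monomials by their first $k$ letters. In general, this case gives $h_{\vec{u}} = \sum_{\abs{\vec{v}} = k} z_{\vec{v}} E_{\vec{v} \vec{u}}$, where the matrix $E$ has constant term $I$. Then $\sum h_{\vec{u}} f_{\vec{u}} = \sum z_{\vec{v}} (E f)_{\vec{v}}$, and $E$ is invertible. For the second representation, use the last $k$ letters.
\end{proof}

\noindent
We refer to the last assertion of the lemma as \emph{cancelling} $\mb{V}$.

\subsection{Polynomials and states}

A \emph{functional} is a linear map $\phi: \mf{C}\langle \mb{x} \rangle \rightarrow \mf{C}$ with $\state{1} = 1$. It is applied to series coefficient by coefficient, so scalar series can be pulled out of it on either side. It has zero means if $\state{x_i} = 0$, and identity covariance if in addition $\state{x_i x_j} = \delta_{ij}$. Give $\mf{C}\langle \mb{x} \rangle$ the involution with $x_i^\ast = x_i$. Then $\phi$ is a \emph{state} if the form $\ip{p}{p'} = \state{p^\ast p'}$ is Hermitian and positive semi-definite. We write $\norm{p}^2 = \ip{p}{p}$.

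\br
A family $\set{P_{\vec{u}}}$ indexed by all multi-indices is \emph{monic} if $P_{\vec{u}} = x_{\vec{u}} + \textsl{terms of lower degree}$. Such a family is a basis of $\mf{C}\langle \mb{x} \rangle$. It is \emph{centered} if $\state{P_{\vec{u}}} = 0$ for $\vec{u} \neq \emptyset$. It is a \emph{monic orthogonal polynomial system} (MOPS) if $\ip{P_{\vec{u}}}{P_{\vec{v}}} = 0$ for $\vec{u} \neq \vec{v}$, and then each $P_{\vec{u}}$ is orthogonal to all polynomials of lower degree.

\subsection{Cumulants}

The moment generating function $M$ of a functional $\phi$ is given by $1 + M(\mb{z}) = \state{(1 - \mb{x} \cdot \mb{z})^{-1}}$. The Boolean and free cumulant generating functions are the series determined by
\begin{equation}
\label{Cumulants}
1 - \eta(\mb{z}) = (1 + M(\mb{z}))^{-1}, \qquad R\bigl( (1 + M(\mb{z})) \mb{z} \bigr) = M(\mb{z}),
\end{equation}
where $(1 + M) \mb{z}$ is the change of variables with components $(1 + M) z_i$. These standard relations (see \cite{SW97} and \cite[Lecture 16]{Nica-Speicher}) serve as our definitions. If $\phi$ has zero means, then $\eta$ and $R$ have no terms of degree less than two. If it also has identity covariance, both begin with $\sum_i z_i^2$, so that $\mb{D} \eta = (D_1 \eta, \ldots, D_d \eta)$ and $\mb{D} R$ are changes of variables.

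\subsection{Recursions and Fock space}

For each $k$, take arbitrary $d^k \times d^k$ matrices $\mc{T}_1^{(k)}, \ldots, \mc{T}_d^{(k)}$, and for $k \geq 1$ a diagonal matrix $\mc{C}^{(k)}$ with entries $\mc{C}_{\vec{u}}$. Starting from $P_\emptyset = 1$, the recursion
\begin{equation}
\label{General-recursion}
x_i P_{\vec{u}} = P_{(i, \vec{u})} + \sum_{\abs{\vec{w}} = k} \bigl( \mc{T}_i^{(k)} \bigr)_{\vec{w} \vec{u}} P_{\vec{w}} + \delta_{i, u(1)} \mc{C}_{\vec{u}} P_{(u(2), \ldots, u(k))}, \qquad \abs{\vec{u}} = k,
\end{equation}
defines a monic family. The last term is absent for $k = 0$.

\br
The algebraic full Fock space of $\mf{C}^d$ has the basis $e_{\vec{u}} = e_{u(1)} \otimes \cdots \otimes e_{u(k)}$, with $e_\emptyset = \Omega$. Let $\mc{X}_i e_{\vec{u}}$ be the right-hand side of \eqref{General-recursion} with every $P$ replaced by $e$. In terms of the left creation and annihilation operators, $\mc{X}_i = a_i^+ + \mc{T}_i + a_i^- \mc{C}$. The \emph{Fock functional} of these matrices sends a polynomial $p$ to $\ip{\Omega}{p(\mc{X}_1, \ldots, \mc{X}_d) \Omega}$, the coefficient of $\Omega$ in $p(\mc{X}_1, \ldots, \mc{X}_d) \Omega$. The following is the familiar easy part of Favard's theorem.

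\begin{Lemma}
\label{Lemma:Favard}
The family \eqref{General-recursion} is centered for a functional $\phi$ if and only if $\phi$ is the Fock functional. If this holds and $\phi$ is a state, the family is a MOPS, and $\norm{P_{\vec{u}}}^2 = \prod_{s=1}^k \mc{C}_{(u(s), \ldots, u(k))}$ for $\abs{\vec{u}} = k$.
\end{Lemma}

\begin{proof}
The linear bijection $P_{\vec{u}} \mapsto e_{\vec{u}}$ turns left multiplication by $x_i$ into $\mc{X}_i$. So both conditions say that $\state{p}$ is the coefficient of $P_\emptyset$ in $p$.

For $\abs{\vec{v}} \leq \abs{\vec{u}}$, compute $\ip{x_{\vec{v}}}{P_{\vec{u}}}$ by multiplying $P_{\vec{u}}$ on the left by $x_{v(1)}, x_{v(2)}, \ldots$ in turn. To reach $P_\emptyset$ we need $\abs{\vec{u}}$ steps, each using the last term of \eqref{General-recursion}. So the result is zero for $\vec{v} \neq \vec{u}$, and is the stated product for $\vec{v} = \vec{u}$. Since $P_{\vec{v}}$ is monic, $\ip{P_{\vec{v}}}{P_{\vec{u}}}$ has the same value. The case $\abs{\vec{v}} > \abs{\vec{u}}$ follows by conjugation.
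\end{proof}

\section{Boolean Sheffer polynomials}
\label{Section:Sheffer}

\subsection{Generating functions}

The two kinds of generating function are identified by the substitution from \cite[Proposition 5]{AnsBoolean}.

\begin{Prop}
\label{Prop:Sheffer}
Let $\phi$ be a functional. The formula $\mb{U} = (1 + M(\mb{V})) \mb{V}$ defines a bijection on $d$-tuples of scalar series without constant term. It preserves linear terms, its inverse is $\mb{V} = (1 + R(\mb{U}))^{-1} \mb{U}$, and
\begin{equation}
\label{Sheffer}
(1 - \mb{x} \cdot \mb{V})^{-1} (1 - \eta(\mb{V})) = \bigl( 1 - \mb{x} \cdot \mb{U} + R(\mb{U}) \bigr)^{-1}.
\end{equation}
\end{Prop}

\begin{proof}
The map is composition with the change of variables $(1 + M(\mb{z})) \mb{z}$, so it is bijective and preserves linear terms. By \eqref{Cumulants}, $R(\mb{U}) = M(\mb{V})$. This gives the formula for $\mb{V}$, and also
\[
1 - \mb{x} \cdot \mb{U} + R(\mb{U}) = (1 + M(\mb{V})) (1 - \mb{x} \cdot \mb{V}).
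\]
Now take inverses.
\end{proof}

\begin{Defn}
Write the series \eqref{Sheffer} as $H = \sum_{\vec{u}} P_{\vec{u}}(\mb{x}) z_{\vec{u}}$. The family $\set{P_{\vec{u}}}$ is monic exactly when $\mb{V}$, or equivalently $\mb{U}$, is a change of variables. In that case it is the \emph{Boolean Sheffer family} of $\phi$ given by $\mb{V}$, and the \emph{free Sheffer family} of $\phi$ given by $\mb{U}$. We call it simply a Sheffer family.
\end{Defn}

\noindent
Every Sheffer family is centered, since $\state{H} = (1 + M(\mb{V})) (1 - \eta(\mb{V})) = 1$.

\subsection{Tilted moments}

\begin{Prop}
\label{Prop:Moments}
Let $\phi$ be a functional with zero means, and $H$ the generating function \eqref{Sheffer} of any of its Sheffer families. Put $m_i = \state{x_i H}$ and $Q_{ij} = \state{x_j x_i H}$.
\begin{enumerate}
\item
$(D_i \eta)(\mb{V}) = m_i = (D_i R)(\mb{U})$.
\item
$(D_i D_j \eta)(\mb{V}) = Q_{ij}$ and $(D_i D_j R)(\mb{U}) = Q_{ij} - m_i m_j$.
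\item
If $m_i = z_i$ for all $i$, then $x_i H = z_i + \sum_j Q_{ij} \, D_j H$.
\end{enumerate}
\end{Prop}

\begin{proof}
Clear the denominator in each of the two expressions for $H$, and expand $\eta$ and $R$ by \eqref{Taylor}. This gives
\begin{equation}
\label{Basic}
H - 1 = \sum_i V_i \bigl( x_i H - (D_i \eta)(\mb{V}) \bigr) = \sum_i U_i \bigl( x_i H - (D_i R)(\mb{U}) H \bigr).
\end{equation}
For (a), apply $\phi$, use $\state{H} = 1$, and cancel $\mb{V}$ and $\mb{U}$.

\br
For (b), multiply \eqref{Basic} on the left by $x_j$ before applying $\phi$. By part (a) and $\state{x_j} = 0$,
\begin{equation}
\label{Second}
m_j = \sum_i V_i Q_{ij} = \sum_i U_i (Q_{ij} - m_i m_j).
\end{equation}
On the other hand, part (a) and the expansion \eqref{Taylor} of $D_j \eta$ and $D_j R$ give
\[
m_j = \sum_i V_i \, (D_i D_j \eta)(\mb{V}) = \sum_i U_i \, (D_i D_j R)(\mb{U}).
\]
Cancel $\mb{V}$ and $\mb{U}$ again.

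\br
For (c), equation \eqref{Second} now reads $z_j = \sum_i V_i Q_{ij}$. So by \eqref{Basic} and \eqref{Taylor},
\[
\sum_i V_i (x_i H - z_i) = H - 1 = \sum_j z_j \, D_j H = \sum_i V_i \sum_j Q_{ij} \, D_j H,
\]
and we cancel $\mb{V}$.
\end{proof}

\section{Boolean Meixner polynomials}
\label{Section:Meixner}

\br
A state is \emph{Boolean Meixner} if one of its Boolean Sheffer families is a MOPS, and \emph{free Meixner} if one of its free Sheffer families is. Given complex numbers $B_{ij}^k$ and $C_{ij}$, define matrices $T_i$ and $C$ by
\[
T_i e_k = \sum_j B_{ij}^k e_j, \qquad C (e_i \otimes e_j) = C_{ij} \, e_i \otimes e_j.
\]

\begin{Thm}
\label{Thm:Main}
Let $\phi$ be a state on $\mf{C}\langle \mb{x} \rangle$ with zero means and identity covariance. For any numbers $B_{ij}^k, C_{ij}$, the following four conditions are equivalent.
\begin{enumerate}
\item
For all $i, j$,
\[
D_i D_j \eta = \delta_{ij} + \sum_k B_{ij}^k D_k \eta + (1 + C_{ij}) \, D_i \eta \, D_j \eta.
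\]
\item
For all $i, j$,
\[
D_i D_j R = \delta_{ij} + \sum_k B_{ij}^k D_k R + C_{ij} \, D_i R \, D_j R.
\]
\item
The monic family defined by
\begin{align*}
x_i & = P_i, \\
x_i P_k & = P_{(i,k)} + \sum_j B_{ij}^k P_j + \delta_{ik}, \\
x_i P_{(k, \vec{u})} & = P_{(i, k, \vec{u})} + \sum_j B_{ij}^k P_{(j, \vec{u})} + \delta_{ik} (1 + C_{i, u(1)}) P_{\vec{u}} \qquad (\vec{u} \neq \emptyset)
\end{align*}
is centered.
\item
$\phi$ is the Fock functional of the matrices $\mc{T}_i^{(0)} = 0$, $\mc{T}_i^{(k)} = T_i \otimes I^{\otimes (k-1)}$ for $k \geq 1$, $\mc{C}^{(1)} = I$, and $\mc{C}^{(k)} = (I + C) \otimes I^{\otimes (k-2)}$ for $k \geq 2$.
\end{enumerate}
The state $\phi$ is Boolean Meixner if and only if it is free Meixner, if and only if these conditions hold for some $B_{ij}^k, C_{ij}$. In that case the family in \textup{(c)} is the only orthogonal Sheffer family of $\phi$, and it is given by
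\begin{equation}
\label{Normalized}
\mb{V} = (\mb{D} \eta)^{\langle -1 \rangle}, \qquad \mb{U} = (\mb{D} R)^{\langle -1 \rangle}.
\end{equation}
Moreover, each $T_i$ is then Hermitian, $I + C \geq 0$, and $(T_i \otimes I) C = C (T_i \otimes I)$.
\end{Thm}

\begin{proof}
The two Meixner properties are equivalent by Proposition~\ref{Prop:Sheffer}, and (c) $\Leftrightarrow$ (d) by Lemma~\ref{Lemma:Favard}. By Proposition~\ref{Prop:Moments}(a), exactly one Sheffer family has $m_i = z_i$ for all $i$, namely the one given by \eqref{Normalized}. Call it the \emph{normalized} family, and let $Q = (Q_{ij})$ be its matrix of second moments. Define the matrix $q$ by
\[
q_{ij} = \delta_{ij} + \sum_k B_{ij}^k z_k + (1 + C_{ij}) z_i z_j.
\]
Substitute $\mb{V}$ from \eqref{Normalized} into (a), and $\mb{U}$ into (b). By Proposition~\ref{Prop:Moments}(a,b), \emph{each of these two conditions says that $Q = q$}. Also, a monic family satisfies the recursion in (c) if and only if its generating function $H = \sum P_{\vec{u}} z_{\vec{u}}$ satisfies
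\begin{equation}
\label{Recursion-series}
x_i H = z_i + \sum_j q_{ij} \, D_j H.
\end{equation}
Indeed, $D_j H = \sum_{\vec{u}} P_{(j, \vec{u})} z_{\vec{u}}$, and the three lines of the recursion are the coefficients of $1$, $z_k$, and $z_k z_{\vec{u}}$ in \eqref{Recursion-series}.

\br
\emph{If $\phi$ is Meixner, then $Q = q$ for some $B_{ij}^k, C_{ij}$.}
Let $\set{P_{\vec{u}}}$ be an orthogonal Sheffer family. It is monic and centered, so $P_i = x_i$, and $m_i = \sum_{\vec{u}} \ip{P_i}{P_{\vec{u}}} z_{\vec{u}} = z_i$. Thus it is the normalized family, and
\[
Q_{ij} = \sum_{\vec{u}} \ip{x_i x_j}{P_{\vec{u}}} z_{\vec{u}} = \delta_{ij} + \sum_k \state{x_j x_i x_k} z_k + \norm{P_{(i,j)}}^2 z_i z_j.
\]
Here the terms with $\abs{\vec{u}} > 2$ vanish by orthogonality, and for $\abs{\vec{u}} = 2$ we replaced $x_i x_j$ by $P_{(i,j)}$.

\br
\emph{If $Q = q$, then \textup{(c)} holds and $\phi$ is Meixner.}
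By Proposition~\ref{Prop:Moments}(c), the normalized family satisfies \eqref{Recursion-series}, so it is the family in (c). Being a Sheffer family, it is centered. By Lemma~\ref{Lemma:Favard} it is a MOPS.

\br
\emph{If \textup{(c)} holds, then $Q = q$.}
Let $H$ be the generating function of the family in (c), so that $\state{H} = 1$. Since $q$ has constant term $I$, the equations $\sum_i V_i q_{ij} = z_j$ define a change of variables $\mb{V}$. Multiplying \eqref{Recursion-series} on the left by $V_i$ and summing gives $(\mb{x} \cdot \mb{V}) H = \mb{V} \cdot \mb{z} + H - 1$, that is,
\[
H = (1 - \mb{x} \cdot \mb{V})^{-1} (1 - \mb{V} \cdot \mb{z}).
\]
Since $\state{H} = 1$, the last factor is $(1 + M(\mb{V}))^{-1} = 1 - \eta(\mb{V})$. So $H$ generates the Sheffer family given by $\mb{V}$. Applying $\phi$ to \eqref{Recursion-series} gives $m_i = z_i$, so this family is the normalized one. By \eqref{Second}, $\sum_i V_i Q_{ij} = z_j = \sum_i V_i q_{ij}$, and we cancel $\mb{V}$.

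\br
\emph{The conditions on the coefficients.}
By Lemma~\ref{Lemma:Favard}, the family in (c) has $\norm{P_j}^2 = 1$ and $\norm{P_{(j,l)}}^2 = 1 + C_{jl}$, so $I + C \geq 0$. The recursion gives
\[
\ip{P_j}{x_i P_k} = B_{ij}^k, \qquad \ip{P_{(j,l)}}{x_i P_{(k,l)}} = B_{ij}^k (1 + C_{jl}).
\]
Since $x_i^\ast = x_i$, exchanging $j$ and $k$ conjugates both left-hand sides. Hence $T_i$ is Hermitian and $B_{ij}^k (C_{jl} - C_{kl}) = 0$, which is the commutation relation.
\end{proof}

\begin{Remark}
Proposition~\ref{Prop:Sheffer} and Theorem~\ref{Thm:Main} contain Propositions 5--7 of \cite{AnsBoolean}. The existence of a MOPS is assumed there, and is not assumed here. Our statement differs from the arXiv text in two further details. First, $\mc{C}^{(k)}$ is printed there with $C$ in place of $I + C$; we follow the construction in \cite{AnsFree-Meixner}. Second, the recursion there has the indices $j, k$ of $B_{ij}^k$ exchanged, which makes no difference for real coefficients. Condition (a) forces $B_{ij}^k = \state{x_j x_i x_k}$, so over $\mf{C}$ the placement above, which is that of \cite{AnsMulti-Sheffer}, is the one for which the same numbers occur in all four conditions.
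\end{Remark}

\appendix

\section{Multivariate continued fractions}

\br
We return to the general matrices in \eqref{General-recursion}. Write $\mb{z} \cdot \mc{T}^{(k)} = \sum_i z_i \mc{T}_i^{(k)}$. For $k \geq 1$, let $Z_k = \sum_j z_j \, e_j \otimes I^{\otimes (k-1)}$ be the $d^k \times d^{k-1}$ matrix with $z_j$ in each position $((j, \vec{u}), \vec{u})$ and zeros elsewhere, and let $Z_k^t$ be its transpose. The two-sided fraction $\frac{A \,|\, A'}{S}$ means $A S^{-1} A'$. For states with a MOPS, the following is Theorem 12 of \cite{AnsBoolean}, where $Z_k$ is written $\sum_j E_j z_j$.

\begin{Thm}
\label{Thm:Fraction}
Let $\phi$ be the Fock functional of the matrices $\mc{T}_i^{(k)}, \mc{C}^{(k)}$. Then
\[
1 + M(\mb{z}) =
\cfrac{1}{1 - \mb{z} \cdot \mc{T}^{(0)} -
\cfrac{Z_1^t \mc{C}^{(1)} \,|\, Z_1}{I - \mb{z} \cdot \mc{T}^{(1)} -
\cfrac{Z_2^t \mc{C}^{(2)} \,|\, Z_2}{I - \mb{z} \cdot \mc{T}^{(2)} - \cdots}}}
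\]
in the sense that the fraction cut off after $\mb{z} \cdot \mc{T}^{(n-1)}$ agrees with $1 + M$ in all degrees less than $2n$.
\end{Thm}

\begin{proof}
Expand the resolvent in the basis \eqref{General-recursion}:
\[
G = (1 - \mb{x} \cdot \mb{z})^{-1} = \sum_{\vec{v}} x_{\vec{v}} z_{\vec{v}} = \sum_{\vec{u}} P_{\vec{u}}(\mb{x}) \, g_{\vec{u}}(\mb{z}).
\]
The basis is monic, so $g_{\vec{u}} = z_{\vec{u}} + \textsl{higher-order terms}$. It is centered by Lemma~\ref{Lemma:Favard}, so $g_\emptyset = 1 + M$. Form the columns $g_k = (g_{\vec{u}})_{\abs{\vec{u}} = k}$, and put $h_0 = 1$ and $h_k = Z_k g_{k-1}$. By \eqref{General-recursion}, comparing the coefficients of the $P_{\vec{u}}$ with $\abs{\vec{u}} = k$ in $G = 1 + (\mb{x} \cdot \mb{z}) G$ gives
\[
g_k = h_k + (\mb{z} \cdot \mc{T}^{(k)}) g_k + Z_{k+1}^t \mc{C}^{(k+1)} g_{k+1}.
\]
The entries of $h_k$ have the form required in Lemma~\ref{Lemma:Division}, so $g_k = F_k h_k$ for a square matrix of series $F_k$. In particular $F_0 = 1 + M$ and $g_{k+1} = F_{k+1} Z_{k+1} F_k h_k$. The last display becomes
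\[
\bigl( I - \mb{z} \cdot \mc{T}^{(k)} - Z_{k+1}^t \mc{C}^{(k+1)} F_{k+1} Z_{k+1} \bigr) F_k h_k = h_k.
\]
By the uniqueness in Lemma~\ref{Lemma:Division},
\[
F_k = \bigl( I - \mb{z} \cdot \mc{T}^{(k)} - Z_{k+1}^t \mc{C}^{(k+1)} F_{k+1} Z_{k+1} \bigr)^{-1}.
\]
Iterating this relation produces the fraction, and cutting it off amounts to replacing $F_n$ by $0$. A change of $F_{k+1}$ in degrees $\geq r$ changes the right-hand side only in degrees $\geq r + 2$. So the cut changes $F_0$ only in degrees $\geq 2n$.
\end{proof}

\begin{Remark}
Every state with a MOPS $\set{P'_{\vec{u}}}$ is a Fock functional \cite[Theorem 2]{AnsMonic}, so Theorem~\ref{Thm:Fraction} applies to it. We include the reason for completeness. By the Cauchy--Schwarz inequality, the polynomials of norm zero form a left ideal $N$ on which $\phi$ vanishes. For $\abs{\vec{v}} < \abs{\vec{u}}$,
\[
\ip{P'_{\vec{v}}}{x_i P'_{\vec{u}}} = \ip{x_i P'_{\vec{v}}}{P'_{\vec{u}}} = \delta_{(i, \vec{v}), \vec{u}} \norm{P'_{\vec{u}}}^2.
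\]
So the expansion of $x_i P'_{\vec{u}}$ in the MOPS has the form \eqref{General-recursion} modulo $N$. Define $\set{P_{\vec{u}}}$ by the exact recursion with the same coefficients. By induction $P_{\vec{u}} - P'_{\vec{u}} \in N$, so $\set{P_{\vec{u}}}$ is centered, and Lemma~\ref{Lemma:Favard} applies.
\end{Remark}

\end{document}
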